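\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}[prop]{Definition}
\newtheorem{lemm}[prop]{Lemma}

\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Sone}{\mathbb S^1}
\newcommand{\Dp}{\mathscr D'}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bE}{\mathbf E}
\newcommand{\bK}{\mathbf K}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\newcommand{\bs}{\mathbf s}
\newcommand{\Srel}{\mathbf S_{\rm rel}}

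\title[Scattering matrix and escape functions]{The scattering matrix for 0th order pseudodifferential operators with an escape function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P$ be a self-adjoint 0th order pseudodifferential operator on a closed manifold of dimension at least two, and let $\omega$ be an energy at which its symbol has an escape function. We show that the incoming and outgoing data of all distributional solutions of $(P-\omega)u=0$ are parametrized by the Hardy space of a compact contact manifold of bicharacteristics. The scattering matrix is then a unitary Fourier integral operator quantizing the classical scattering map. Nothing is assumed about the regularity of the attractor, the subprincipal symbol or the point spectrum. This extends theorems of J.~Wang, who treated surfaces with a Morse--Smale flow without fixed points.
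\end{abstract}

\maketitle

\section{Introduction}

This paper is about stationary scattering for self-adjoint 0th order pseudodifferential operators. We construct the scattering matrix in every dimension, at every energy that admits an escape function, and we prove that it is a unitary Fourier integral operator.

Colin de Verdi\`ere and Saint-Raymond \cite{CSR} introduced these operators as models of internal waves, and Dyatlov and Zworski \cite{DZ1} analyzed them with radial estimates. Both papers concern surfaces and Morse--Smale flows without fixed points. In that setting Wang \cite{Wa} defined a unitary scattering matrix on $L^2(\Sone;\CC^d)$, where $d$ is the number of attracting cycles. When the subprincipal symbol vanishes, he showed that explicit Fourier multipliers conjugate it to a Fourier integral operator. Colin de Verdi\`ere \cite{CdV} proved the limiting absorption principle in any dimension, assuming only an escape function, and showed that this assumption is generic on surfaces. In that generality the attractor need not be a manifold, so there is no Lagrangian symbol from which to read off scattering data. We use instead the Hardy space of a contact manifold that surrounds the attractor.

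\subsection{Main results}\label{s:main}
Let $M$ be a closed connected manifold of dimension $n\ge2$ with a smooth density. Let $P\in\Psi^0(M)$ be classical and self-adjoint, with principal symbol $p$. Let $\omega$ be a value of $p$ and put $\Sigma=p^{-1}(\omega)\subset T^*M\setminus0$. Our only hypothesis is:
\begin{equation}\label{esc}
\text{there is $k\in C^\infty(\Sigma;\RR)$, homogeneous of degree $1$, with $H_pk>0$.}
\end{equation}
As recalled in \S\ref{s:ass}, $\Sigma$ is then the disjoint union of a source $\Gamma^-$, a sink $\Gamma^+$, and an open set $\Omega$ of bicharacteristics running from $\Gamma^-$ to $\Gamma^+$. We write $\Gamma=\Gamma^+\cup\Gamma^-$.

The eigenspace $\mathscr A=\ker_{L^2}(P-\omega)$ is finite dimensional and consists of smooth functions. We consider the solution spaces
\[
\cN=\{u\in\Dp(M):(P-\omega)u=0,\ u\perp\mathscr A\},\qquad
\cZ=\{u\in\cN:\WF(u)\subset\Gamma\},
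\]
and the spaces of germs of microlocal solutions at $\Gamma^\pm$,
\[
\cG^\pm=\{u\in\Dp(M):\WF((P-\omega)u)\cap\Gamma^\pm=\emptyset\}\big/\{u:\WF(u)\cap\Gamma^\pm=\emptyset\}.
\]
The germ of $u$ is denoted by $[u]_\pm$. Let $\cD^\pm\subset\cG^\pm$ consist of the germs that have a representative with wavefront set in $\Gamma^\pm$. For such representatives $(P-\omega)u$ and $(P-\omega)v$ are smooth, and the \emph{flux}
\begin{equation}\label{flux}
(u,v)_\pm=\pm i\big(\langle(P-\omega)u,v\rangle-\langle u,(P-\omega)v\rangle\big)
\end{equation}
depends only on the germs.

A \emph{cross-section} is a closed conic hypersurface $\cB$ of $\Sigma$, contained in $\Omega$ and transversal to $H_p$, which meets each bicharacteristic in $\Omega$ exactly once. It is a symplectic cone. Hence $Y=\cB/\RR_+$ is a compact contact manifold of dimension $2n-3$, and we identify $\cB$ with the cone of positive contact forms in $T^*Y$. We fix two cross-sections $\cB^\pm$, which may be taken arbitrarily close to $\Gamma^\pm$. Following bicharacteristics gives a homogeneous symplectomorphism, the classical scattering map
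\[
\bs:\cB^-\to\cB^+ .
\]
Each $Y^\pm$ carries Szeg\H o projectors $\Pi^\pm$ in the sense of Boutet de Monvel and Guillemin \cite{BG}, with Hardy spaces $\cO^s(Y^\pm)=\Pi^\pm H^s(Y^\pm)$ for $-\infty\le s\le\infty$. These spaces and Fourier integral operators on them are reviewed in \S\ref{s:pre}. If $n=2$, then $Y^\pm$ is a finite union of circles, and we may take for $\Pi^\pm$ the projection onto nonnegative Fourier modes.

\begin{defi}\label{d:ref}
A \emph{reference operator} at $\Gamma^\pm$ is a continuous linear map $J^\pm:\cO^{-\infty}(Y^\pm)\to\Dp(M)$ such that, for some open conic neighborhood $U^\pm$ of $\Gamma^\pm$ disjoint from $\Gamma^\mp$:
\begin{enumerate}
\item $\WF((P-\omega)J^\pm f)\cap U^\pm=\emptyset$ for all $f$;
\item over $U^\pm\setminus\Gamma^\pm$, $J^\pm$ is a Fourier integral operator of order $1/4$ associated with the relation ``$z$ lies on the bicharacteristic through $b\in\cB^\pm$'';
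\item $f\mapsto[J^\pm f]_\pm$ maps $\cO^\infty(Y^\pm)$ onto $\cD^\pm$ and carries the $L^2$ product to the flux.
\end{enumerate}
\end{defi}

When $\cB^\pm$ is close to $\Gamma^\pm$, these conditions involve only the full symbol of $P$ near $\Gamma^\pm$. Thus one reference operator serves all operators that agree with $P$ there.

\begin{theo}\label{t1}
Assume \eqref{esc}.
\begin{enumerate}
\item The maps $u\mapsto[u]_\pm$ are bijections $\cN\to\cG^\pm$ and $\cZ\to\cD^\pm$. Hence $\bS[u]_-=[u]_+$ defines a bijection $\bS:\cG^-\to\cG^+$, the scattering matrix.
\item The fluxes are positive definite, and $\bS:\cD^-\to\cD^+$ preserves them.
\item Every Szeg\H o projector on $Y^\pm$ can be modified by a smoothing operator of finite rank so that a reference operator $J^\pm$ exists. If $n=2$, no modification is needed.
\item For any reference operators, $f\mapsto[J^\pm f]_\pm$ is a bijection $\cO^{-\infty}(Y^\pm)\to\cG^\pm$. So each $u\in\cN$ has unique data $f^\pm$ with $[u]_\pm=[J^\pm f^\pm]_\pm$, and either one may be prescribed freely. Moreover $\WF(f^\pm)=\WF(u)\cap\cB^\pm$.
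\end{enumerate}
\end{theo}

\begin{theo}\label{t2}
Assume \eqref{esc}, let $J^\pm$ be any reference operators, and define $\Srel f^-=f^+$.
\begin{enumerate}
\item $\Srel:\cO^0(Y^-)\to\cO^0(Y^+)$ is unitary, and it is a Fourier integral operator of order $0$ associated with $\bs$.
\item The data given by two reference operators on the same Hardy space differ by a unitary Toeplitz operator of order $0$.
\item Let $Q\in\Psi^{-1}(M)$ be self-adjoint, with principal symbol $q$ and $\WF'(Q)\cap\Gamma=\emptyset$. Then $\Srel(P)^{-1}\Srel(P+Q)$, formed with the same $J^\pm$, is a Toeplitz operator with principal symbol $b\mapsto\exp\big(-i\int q(e^{tH_p}b)\,dt\big)$.
\end{enumerate}
\end{theo}

In general we have no closed formula for a reference operator. In the setting of \cite{Wa} we do. Suppose that $n=2$ and that the flow on $\Sigma/\RR_+$ is Morse--Smale without fixed points, so that $\Gamma^\pm$ consists of $d$ cones over closed orbits. By Lemma~\ref{l:nf}, for each of them there is an elliptic Fourier integral operator $\bU$ such that
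\begin{equation}\label{nf}
\bU^*(P-\omega)\bU\equiv P_0:=D_{x_2}-\tfrac\lambda2(x_1D_{x_1}+D_{x_1}x_1)-\beta
\end{equation}
near $\Lambda_0=\{x_1=\xi_2=0,\ \xi_1>0\}\subset T^*(\RR\times\Sone)$. Here $\Sone=\RR/2\pi\mathbb Z$, $\pm\lambda>0$, and the constant $\beta\in\RR$ carries the effect of the subprincipal symbol. Near this cycle, an element of $\cD^\pm$ is $\bU$ applied to
\begin{equation}\label{lag}
(2\pi|\lambda|)^{-\frac12}\int_1^\infty e^{ix_1\xi}\,\xi^{-\frac12+i\beta/\lambda}\,c(x_2-\lambda^{-1}\log\xi)\,d\xi
\end{equation}
for a unique $c\in C^\infty(\Sone)$. Written in terms of the functions $c$, the map $\bS$ is, up to normalization, the scattering matrix of \cite{Wa}. On the circle belonging to this cycle we define, using Euler's gamma function,
\begin{equation}\label{T}
\bT^\pm e^{i\ell z}=e^{i\arg\Gamma(1+i\nu_\ell)}e^{i\ell z},\qquad\nu_\ell=(\ell-\beta)/\lambda .
\end{equation}
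We take $\cB^\pm=\Sigma\cap\{|x_1|=1\}$ and identify it with $\bigsqcup_dT^*\Sone\setminus0$ by
\begin{equation}\label{j}
(z,\zeta)\mapsto(x_1,x_2,\xi_1,\xi_2)=(\sgn(\lambda\zeta),z,|\zeta/\lambda|,\zeta).
\end{equation}

\begin{theo}\label{t3}
In this setting, for an arbitrary subprincipal symbol, $(\bT^+)^*\bS\bT^-$ is a unitary classical Fourier integral operator of order $0$ on $L^2(\Sone;\CC^d)$ associated with $\bs$.
\end{theo}

For $\beta=0$, \eqref{T} is Wang's multiplier up to a constant factor. Replacing $\beta$ by $0$ in \eqref{T} multiplies $\bT^\pm$ by a pseudodifferential operator with symbol in $S^0_{1,0}$. So \cite[Theorem 2]{Wa} also holds with the original multipliers and no subprincipal assumption, if $S^0_{1,0}$ amplitudes are allowed.

Melrose \cite{Me} defined scattering matrices through radial estimates and a boundary pairing. Their Fourier integral structure on asymptotically conic spaces is due to Melrose and Zworski \cite{MZ} and, for long-range perturbations, to Vasy \cite{Va}. Our formula \eqref{formula} is of the type used in \cite{Va,Wa}. Hassell, Melrose and Vasy \cite{HMV} used microlocal solutions as scattering data for potentials of order zero. Li, Wang and Wunsch \cite{LWW} expressed the scattering of internal waves in a channel through Fourier projections and a circle diffeomorphism. The idea that microlocal solutions quantize the space of bicharacteristics goes back to \cite{DH,GS}.

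Parts (1) and (2) of Theorem~\ref{t1} follow quickly from \cite{CdV}. The main new step is part (3), which identifies the solutions concentrating on an arbitrary sink with a Hardy space.

\subsection{Assumptions on $P$}\label{s:ass}
We recall from \cite[\S3]{CdV} what \eqref{esc} says about the flow $\varphi_t$ of $|\xi|H_p$ on $\Sigma$. Since $k$ increases strictly along this flow, we may put
\[
\Gamma^\pm=\{z\in\Sigma:\pm k(\varphi_tz)>0\text{ for all }t\},\qquad\Omega=\Sigma\setminus\Gamma .
\]
These sets do not depend on $k$. Every orbit in $\Omega$ crosses $\{k=0\}$ once and transversally, so $\{k=0\}$ is a cross-section. It is nonempty, since otherwise $\{|k|=1\}$ would be a closed manifold with an exact symplectic form. The cones $\varphi_{\pm t}(\{\pm k\ge0\})$, $t>0$, form a basis of closed conic neighborhoods of $\Gamma^\pm$ in $\Sigma$. In particular $\Gamma^\pm$ are closed, and modulo dilations each orbit in $\Omega$ tends to $\Gamma^\pm$ as $t\to\pm\infty$. In the language of Giroux \cite{Gi}, $\Sigma/\RR_+$ is a convex hypersurface of $S^*M$ and $Y$ is its dividing set.

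The hypothesis is necessary for Theorem~\ref{t2} in the following sense. Suppose that $\omega$ is a regular value, that $\Sigma$ is connected, and that $\Sigma/\RR_+$ contains an attractor and a repeller near which the flow has a generator with negative, respectively positive, divergence. The existence of $\bs$ requires the orbits leaving the repeller to be exactly those arriving at the attractor. The union of the two basins is then open and closed, and \eqref{esc} follows from \cite[Theorem 3.1]{CdV}. We make no claim about energies without an escape function, or about regularity in $\omega$.

\subsection{Examples}
1. If $n=2$, then \eqref{esc} holds whenever $\omega$ is a regular value and the flow is Morse--Smale, which is the generic case \cite[\S6]{CdV}. Nodes, foci and saddles are allowed, and $\Gamma^+$ may contain unstable manifolds of saddles. Here $\bs$ is the lift of a diffeomorphism between finite unions of circles.

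2. In any dimension, suppose that $p$ attains its maximum on $S^*M$ at a single nondegenerate point. Then \eqref{esc} holds for all $\omega$ slightly below the maximum. Indeed, choose a contact form whose Reeb vector at that point is orthogonal to the contact hyperplane with respect to the Hessian of $p$. In Darboux coordinates $(z,w)$ we have $\max p-p=az^2+q(w)+O(|(z,w)|^3)$ with $a>0$ and $q$ positive definite. The contact field $2z\partial_z+w\cdot\partial_w$ is transversal to the nearby level sets, so its Hamiltonian is, up to sign, an escape function. In this case $Y$ is the sphere $\mathbb S^{2n-3}$. For $n=2$ the flow on the sphere $\Sigma/\RR_+$ must have fixed points, so \cite{Wa} does not apply.

\subsection{Organization of this paper}
In \S\ref{s:pre} we review Hardy spaces. In \S\ref{s:lap} we extend the resolvent to singular data, and in \S\ref{s:sm} we construct $\bS$. The microlocal form of the spectral density is found in \S\ref{s:ps} and used in \S\ref{s:ref} to construct reference operators. Theorems~\ref{t1} and~\ref{t2} are completed in \S\ref{s:ms}, and Theorem~\ref{t3} is proved in \S\ref{s:cyc}. From now on we replace $P$ by $P-\omega$, so that $\omega=0$.

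\section{Preliminaries}\label{s:pre}

All symbols are classical. An \emph{ordinary} Fourier integral operator is one with a real phase. The sign $\equiv$ denotes equality modulo smooth terms, microlocally on the cone indicated. The pairing $\langle u,v\rangle$ is linear in $u$ and is defined whenever $\WF(u)\cap\WF(v)=\emptyset$; in that case $\langle Bu,v\rangle=\langle u,B^*v\rangle$ for pseudodifferential $B$. By the closed graph theorem, an operator that is continuous on distributions and has smooth range is smoothing.

Let $\chi$ be a homogeneous symplectomorphism between conic symplectic submanifolds of two cotangent bundles, possibly of different dimensions. A Fourier integral operator with complex phase \cite{MS} is \emph{adapted} to $\chi$ if its canonical relation is positive, has the graph of $\chi$ as its real part, and has no real tangent vectors there other than those of the graph. We use the following facts from \cite{BdM,BG}; see also the summary in \cite{BLTW}.

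\begin{enumerate}
\item[(T1)] Adjoints and compositions of adapted operators are adapted. Orders add and ellipticity is preserved. An operator adapted to a map between open cones is ordinary. If the cones are closed with compact bases, elliptic adapted operators of every order exist.
\item[(T2)] Let $Y$ be a compact cooriented contact manifold of dimension $2m-1$, with symplectic cone $\cB\subset T^*Y\setminus0$. There is an orthogonal projector $\Pi$ on $L^2(Y)$ which is elliptic of order $0$ and adapted to the identity of $\cB$. Any such $\Pi$ is called a \emph{Szeg\H o projector}.
\end{enumerate}

For us $m=n-1$. A \emph{chart} is an operator $H=\Pi H:\Dp(\RR^m)\to\Dp(Y)$ of order $0$ adapted to a symplectomorphism $\chi_H$ from an open cone in $T^*\RR^m\setminus0$ into $\cB$. We require its kernel to have compact support, and $\WF'(H)$ to be a cone with compact base in the graph of $\chi_H$.

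\begin{enumerate}
\item[(T3)] There are finitely many charts, with $\chi_{H_j}$ having arbitrarily small images, such that $\Pi-\sum_jH_jH_j^*$ is smoothing. The Toeplitz operators $\Pi B\Pi$, with $B$ pseudodifferential, have a symbolic calculus on $\cB$, which charts identify with the pseudodifferential calculus on $\RR^m$.
\end{enumerate}

Let $\chi:\cB\to\cB'$ be a homogeneous symplectomorphism. A continuous map $T:\cO^{-\infty}(Y)\to\cO^{-\infty}(Y')$ is a \emph{Fourier integral operator of order $0$ associated with $\chi$} if it preserves smoothness and, for all charts, $H'^*TH$ is an ordinary Fourier integral operator of order $0$ associated with $\chi_{H'}^{-1}\chi\chi_H$. By (T1) and (T3), this means that $T$ is a finite sum of operators $\Pi'A\Pi$, with $A$ of order $0$ adapted to $\chi$, plus a smoothing operator. For $\chi=\mathrm{id}$ and $\Pi'=\Pi$ these are the Toeplitz operators of order $0$.

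Condition (2) of Definition~\ref{d:ref} is understood in the same way. A continuous map $J:\cO^{-\infty}(Y)\to\Dp(M)$ is a \emph{Fourier integral operator over} an open cone $U$, disjoint from $\Gamma$, if the following holds for each $B\in\Psi^0(M)$ with $\WF'(B)\subset U$. The operator $BJ$ preserves smoothness, and for each chart, $BJH$ is an ordinary Fourier integral operator of order $1/4$ associated with
\[
\{(z,w):z\text{ lies on the bicharacteristic through }\chi_H(w)\}.
\]
By (T3), $\WF(Jf)\cap U$ then lies on the bicharacteristics through $\WF(f)$.

\section{Limiting absorption principle}\label{s:lap}

We take the following as known.

\begin{prop}\label{p:known}
Assume \eqref{esc}.
\begin{enumerate}
\item The space $\mathscr A$ is finite dimensional and contained in $C^\infty(M)$.
\item If $\mathscr A=0$ and $f\in C^\infty(M)$, then $R^\pm f=\lim_{\epsilon\downarrow0}(P\mp i\epsilon)^{-1}f$ exists in $\Dp(M)$, and $\WF(R^\pm f)\subset\Gamma^\pm$.
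\item For each conic neighborhood $U$ of $\Gamma^-$ there are $A_1,B_1\in\Psi^0(M)$, with wavefront sets in $U$ and $A_1$ elliptic on $\Gamma^-$, such that for all large $s$ and all $N$
\[
\|A_1u\|_{H^s}\le C\|B_1Pu\|_{H^{s+1}}+C\|u\|_{H^{-N}}\qquad\text{if }\WF(u)\cap U=\emptyset .
\]
\end{enumerate}
\end{prop}

Parts (1) and (2) are in \cite[\S\S4--5]{CdV}. Part (3) is the radial source estimate \cite[Theorem E.52]{DZ2}, applied to a first order operator with symbol $|k|p$ near $\Gamma^-$; the source condition is checked in \cite[\S3.4]{CdV}. Replacing $P$ by $-P$ interchanges $\Gamma^+$ and $\Gamma^-$.

Let $\Pi_{\mathscr A}$ be the orthogonal projector onto $\mathscr A$. It is smoothing and self-adjoint, so adding it to $P$ does not change $\cG^\pm$, $\cD^\pm$, the flux or the reference operators. Pairing with elements of $\mathscr A$ shows that $(P+\Pi_{\mathscr A})u=0$ if and only if $u\in\cN$. \emph{We therefore assume from now on that $\mathscr A=0$.}

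The maps $R^\pm:C^\infty\to\Dp$ are continuous by uniform boundedness. They satisfy $PR^\pm=R^\pm P=I$ and $\langle R^+f,g\rangle=\langle f,R^-g\rangle$ on smooth functions.

\begin{lemm}\label{l:res}
If $\WF(f)\cap\Gamma^\mp=\emptyset$, then $Pu=f$ has exactly one solution $u=:R^\pm f$ with $\WF(u)\cap\Gamma^\mp=\emptyset$. If $B\in\Psi^0(M)$ and $\WF'(B)\cap\Gamma^\mp=\emptyset$, then $R^\pm B$ is continuous on $\Dp(M)$.
\end{lemm}

\begin{proof}
We take the upper signs. Any such solution satisfies
\begin{equation}\label{dual}
\langle u,g\rangle=\langle u,PR^-g\rangle=\langle f,R^-g\rangle,\qquad g\in C^\infty(M),
\end{equation}
which proves uniqueness. By the closed graph theorem $B^*R^-$ is continuous on $C^\infty(M)$. Its adjoint $R^+B$ is therefore continuous on $\Dp(M)$ and maps each $H^{-N}$ boundedly into some $H^{-N'}$. Choose $B$ so that $f-Bf$ is smooth. Then \eqref{dual} defines a distribution $u=R^+Bf+R^+(f-Bf)$ with $Pu=f$.

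It remains to show that $R^+Bf$ is smooth near $\Gamma^-$. Take $U$ disjoint from $\WF'(B)\cup\Gamma^+$, and smooth $f_j\to f$ in $H^{-N}$. The distributions $u_j=R^+Bf_j$ are smooth on $U$ and bounded in $H^{-N'}$, and $B_1Pu_j=B_1Bf_j$ is bounded in $C^\infty$. By Proposition~\ref{p:known}(3), $A_1u_j$ is bounded in every $H^s$. Hence $A_1R^+Bf$ is smooth.
\end{proof}

For $\WF(f)\cap\Gamma=\emptyset$ we put
\[
\bE f=-i(R^+f-R^-f)\in\cN .
\]
On smooth functions $\bE$ is $2\pi$ times the spectral density of $P$ at $0$. By propagation of singularities, $R^+f$ is smooth at each point of $\Omega$ whose backward bicharacteristic misses $\WF(f)$, and similarly for $R^-f$. Thus
\begin{equation}\label{wfE}
\WF(\bE f)\subset\Gamma\cup\{\text{bicharacteristics through }\WF(f)\cap\Omega\}.
\end{equation}

\section{Boundary pairing and the scattering matrix}\label{s:sm}

Let $X^\pm\in\Psi^0(M)$ be microlocally the identity near $\Gamma^\pm$ and zero near $\Gamma^\mp$.

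\begin{proof}[Proof of Theorem \ref{t1}(1),(2)]
If $u\in\cN$ and $[u]_\pm=0$, then $u=R^\mp0=0$ by Lemma~\ref{l:res}. Conversely, let $[v]_\pm\in\cG^\pm$. Then $\WF(PX^\pm v)\cap\Gamma=\emptyset$ and $R^\pm PX^\pm v=X^\pm v$. Hence
\begin{equation}\label{extend}
\pm i\bE PX^\pm v=X^\pm v-R^\mp PX^\pm v
\end{equation}
is an element of $\cN$ with germ $[v]_\pm$. This proves that $\cN\to\cG^\pm$ is bijective, and that
\begin{equation}\label{repr}
u=i\bE PX^+u,\qquad u\in\cN .
\end{equation}

If $u\in\cZ$, then $PX^+u=[P,X^+]u$ is smooth, so $\cZ=\bE C^\infty(M)$. The germs of $\bE f$, for $f$ smooth, are $[\mp iR^\pm f]_\pm\in\cD^\pm$. If $\WF(v)\subset\Gamma^\pm$, then \eqref{extend} lies in $\cZ$. This proves (1).

For smooth $f$ and $g$, the definition \eqref{flux} gives
\[
(R^\pm f,R^\pm g)_\pm=\pm i\big(\langle f,R^\pm g\rangle-\langle R^\pm f,g\rangle\big)=\langle\bE f,g\rangle .
\]
So the two fluxes induce the same form $(\bE f,\bE g):=\langle\bE f,g\rangle$ on $\cZ$. It is nonnegative, because $\langle\bE f,f\rangle=\lim_{\epsilon\downarrow0}2\epsilon\|(P-i\epsilon)^{-1}f\|^2$. If $\langle\bE f,f\rangle=0$, the Cauchy--Schwarz inequality gives $\langle\bE f,g\rangle=0$ for all $g$, that is, $\bE f=0$.
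\end{proof}

Let $\cH$ be the completion of $\cZ$ in this inner product. The identity
\begin{equation}\label{pair}
(u,\bE g)=\langle u,g\rangle,\qquad g\in C^\infty(M),
\end{equation}
holds for $u\in\cZ$ and extends to embed $\cH$ continuously in $\cN$. Since $\langle\bE f,f\rangle$ is continuous on $C^\infty(M)$, the map $\bE:H^s\to\cH$ is bounded for large $s$. Finally, $\cZ$ is dense in $\cN$ in the topology of $\Dp(M)$. To see this, write $iPX^+u=Bh+h_0$ in \eqref{repr}, with $h_0$ smooth and $\WF'(B)\cap\Gamma=\emptyset$, and approximate $h$ by smooth functions.

\section{Propagation of singularities}\label{s:ps}

We use the normal form of Duistermaat and H\"ormander \cite{DH}, \cite[\S26.1]{Ho}. Let $\gamma\subset\Omega$ be a compact bicharacteristic segment. It projects injectively to $S^*M$, and $H_p$ is not radial on it. So there is a homogeneous canonical transformation $\kappa$ from a cone
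\[
\cV_0=\{(x,\xi)\in T^*\RR^n:\ x_1\in I,\ (x',\xi')\in\mathcal U,\ |\xi_1|<\epsilon|\xi'|\}
\]
onto a neighborhood $\cV$ of $\gamma$, with $\kappa^*(|\xi|p)=\xi_1$. Here $I$ is an interval and $\mathcal U\subset T^*\RR^m\setminus0$ is an open cone. After shrinking $\cV$, it is disjoint from $\Gamma$ and meets each bicharacteristic in an interval. Let $\pi=(x',\xi')\circ\kappa^{-1}:\cV\cap\Sigma\to\mathcal U$.

There is an elliptic operator $G$ of order $1/2$ quantizing $\kappa$ such that
\[
G^*PG\equiv D_{x_1}\quad\text{on }\cV_0 .
\]
Indeed, choose $G_0$ so that $G_0^*G_0$ has symbol $\kappa^*|\xi|$. Then $G_0^*PG_0\equiv D_{x_1}+R$, with $R$ self-adjoint of order $0$. Solving transport equations in $x_1$ gives an elliptic $Z\in\Psi^0$ with $(D_{x_1}+R)Z\equiv ZD_{x_1}$. Taking adjoints shows that $Z^*Z$ commutes microlocally with $D_{x_1}$, so we may put $G=G_0Z(Z^*Z)^{-1/2}$.

Let $Fg(x)=g(x')$, so that $F^*$ is integration in $x_1$, and put $L=GF$. This is an ordinary Fourier integral operator of order $1/4$, elliptic on $\{(z,\pi(z)):z\in\cV\cap\Sigma\}$. Each $u\in\cN$ satisfies $D_{x_1}G^{-1}u\equiv0$. Hence, on a slightly smaller cone,
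\begin{equation}\label{uLg}
u\equiv Lg\quad\text{for some }g\in\Dp(\RR^m).
\end{equation}

\begin{lemm}\label{l:E}
If $\WF(f)\subset\cV$, then $\bE f\equiv LL^*f$ on $\cV$.
\end{lemm}

\begin{proof}
Put $v^\pm=G^{-1}R^\pm f$, so that $D_{x_1}v^\pm\equiv G^*f$. By \S\ref{s:lap}, $v^+$ is smooth at the points of $\{\xi_1=0\}$ that precede $\WF(G^*f)$ along the $x_1$ direction. The same holds for $i\int_{-\infty}^{x_1}G^*f$, which solves the same equation. By ellipticity and propagation of singularities for $D_{x_1}$, the two agree microlocally on $\cV_0$. Likewise $v^-\equiv-i\int_{x_1}^\infty G^*f$. Therefore $-i(v^+-v^-)\equiv FF^*G^*f$.
\end{proof}

Fix a cross-section $\cB$, a Szeg\H o projector $\Pi$ on $Y$, and a cone $\cK\subset\Omega$ with compact base containing $\cB$. We say that $L$ \emph{covers} a chart $H$ if $\cV$ contains all points of $\cK$ on the bicharacteristics through the image of $\chi_H$. Since $\gamma$ can be arbitrarily long, each chart with small enough image is covered by some $L$.

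\begin{defi}\label{d:adm}
A continuous map $V:\cO^{-\infty}(Y)\to\Dp(M)$ is \emph{admissible} if, for some such $\cK$:
\begin{enumerate}
\item $\WF(Vf)$ consists of points of $\cK$ on bicharacteristics through $\WF(f)$;
\item whenever $L$ covers $H$, the operator $L^*VH$ is an ordinary Fourier integral operator of order $0$ associated with $\pi\circ\chi_H$.
\end{enumerate}
\end{defi}

By (1), $V$ preserves smoothness, so it has a continuous adjoint $V^*:\Dp(M)\to\cO^{-\infty}(Y)$. Also by (1), $BV\Theta$ is smoothing if $B$ is pseudodifferential, $\Theta$ is Toeplitz, and no bicharacteristic in $\Omega$ meets both of their wavefront sets. Taking adjoints, we find
\begin{equation}\label{wfV}
\WF(V^*u)\subset\{b\in\cB:\text{the bicharacteristic through $b$ meets }\WF(u)\}.
\end{equation}
In particular $V^*\cZ\subset\cO^\infty(Y)$.

\begin{lemm}\label{l:comp}
Let $V$ and $V'$ be admissible for cross-sections $\cB$ and $\cB'$. Then $\bE V$ is a Fourier integral operator over the complement of $\Gamma$. The operator $V'^*\bE V$ is a Fourier integral operator of order $0$ associated with the map $\cB\to\cB'$ along bicharacteristics.
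\end{lemm}

\begin{proof}
Continuity follows from Lemma~\ref{l:res}, and the required smoothness from \eqref{wfE} and \eqref{wfV}. Enlarge $\cK$ so that it serves for both $V$ and $V'$ and contains any given closed cone in $\Omega$. By a partition of unity we only need to consider charts with small images. If no bicharacteristic meets the images of both $\chi_H$ and $\chi_{H'}$, then $H'^*V'^*\bE VH$ is smoothing, by \eqref{wfE} and \eqref{wfV}. Otherwise one $L$ covers both charts, and Lemma~\ref{l:E} gives
\begin{equation}\label{factor}
\bE VH\equiv L\,(L^*VH)\ \text{ on }\cV,\qquad H'^*V'^*\bE VH\equiv(L^*V'H')^*(L^*VH).
\end{equation}
The factors in parentheses are ordinary operators of order $0$ associated with canonical graphs. Both claims follow.
\end{proof}

\section{Reference operators}\label{s:ref}

The cone $\cB$ is a symplectic submanifold of both $T^*Y$ and $T^*M$. By (T1) there is an elliptic operator $A:\Dp(Y)\to\Dp(M)$ of order $-1/4$ adapted to this identification. One may think of $Af$ as a superposition of Gaussian wave packets centered on $\cB$.

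\begin{lemm}\label{l:A}
The operator $V_0=A\Pi$ is admissible, and $L^*V_0H$ is elliptic wherever $H$ is.
\end{lemm}

\begin{proof}
Condition (1) holds with $\cK=\cB$. By (T1), $G^*AH$ has order $1/4$, is elliptic wherever $H$ is, and is adapted to the embedding $\kappa^{-1}\circ\chi_H$ into $\{\xi_1=0\}$. Let $C$ be its complex canonical relation. The operator $F^*$ is elliptic of order $-1/4$, with relation $C_0=\{(x',\xi';x_1,x',0,\xi')\}$.

The composition $C_0\circ C$ is transversal unless there is a complex vector $v\ne0$ with $(0,v)$ tangent to $C_0$ and $(v,0)$ tangent to $C$. The first condition makes $v$ a multiple of $\partial_{x_1}$. Then $(\partial_{x_1},0)$ would be a real tangent vector of $C$, hence tangent to the graph of $\kappa^{-1}\circ\chi_H$. This is impossible because its second component vanishes.

The real points of $C_0\circ C$ form the graph of $\pi\circ\chi_H$, and each arises from a unique intermediate point. By the composition theorem of Melin and Sj\"ostrand \cite[\S7]{MS}, $F^*G^*AH$ is a Fourier integral operator of order $0$ with positive relation $C_0\circ C$, elliptic wherever $H$ is. Since $\cB$ is transversal to $H_p$, the map $\pi\circ\chi_H$ is a symplectomorphism between open cones. The real part of $C_0\circ C$ thus has full dimension, and the operator is ordinary.
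\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}(3)]
We work with $\cB=\cB^\pm$.

\textbf{Step 1. An isometry modulo smoothing operators.}
By Lemmas~\ref{l:comp} and~\ref{l:A} and formula \eqref{factor}, $V_0^*\bE V_0$ is a self-adjoint Toeplitz operator of order $0$ with positive principal symbol. The symbolic calculus gives an elliptic Toeplitz operator $\Theta$ of order $0$ such that $V_1=V_0\Theta$ satisfies
\[
V_1^*\bE V_1=\Pi+K,\qquad K\text{ smoothing}.
\]
The operator $V_1$ is admissible, and $L^*V_1H$ is elliptic wherever $H$ is. Put $W_1=\bE V_1$. For $f,g\in\cO^\infty$ we have $(W_1f,W_1g)=\langle(\Pi+K)f,g\rangle$. Hence $W_1:\cO^0\to\cH$ is bounded with closed range, and its kernel $N$ is a finite dimensional subspace of $\cO^\infty$. By \eqref{pair}, its Hilbert space adjoint is the restriction of $V_1^*$ to $\cH$.

\textbf{Step 2. The cokernel.}
Let $N'=\{u\in\cH:V_1^*u=0\}$. Take $u\in N'$ and write $u\equiv Lg$ as in \eqref{uLg}. If $L$ covers $H$, then
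\[
0=H^*V_1^*u\equiv(L^*V_1H)^*g .
\]
By ellipticity $u$ is smooth at every point of $\cB$, hence on all of $\Omega$. Thus $N'\subset\cZ$.

The map $u\mapsto iPX^+u$ therefore sends the Hilbert space $N'$ into $C^\infty(M)$. By the closed graph theorem it is bounded into $H^{s+1}$, hence compact into $H^s$, for every $s$. For large $s$ the map $\bE:H^s\to\cH$ is bounded. By \eqref{repr} the identity of $N'$ is compact, so $\dim N'<\infty$.

\textbf{Step 3. A finite rank correction.}
Choose $N''\subset C^\infty(Y)$ orthogonal to $\cO^0\ominus N$, with $\dim N''=\dim N'$. This is possible because $\Pi$ is smoothing off $\cB$, so that $(I-\Pi)C^\infty(Y)$ is infinite dimensional. Let $\widetilde\Pi$ be the orthogonal projector onto $\widetilde\cO^0=(\cO^0\ominus N)\oplus N''$. It differs from $\Pi$ by a smoothing operator of finite rank. Define a unitary map $W:\widetilde\cO^0\to\cH$ to be $W_1(\Pi+K)^{-1/2}$ on $\cO^0\ominus N$, and any unitary map $N''\to N'$ on $N''$.

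On $\cO^0\ominus N$, the operator $(\Pi+K)^{-1/2}$ differs from the identity by a smoothing operator. Also $N'\subset\bE C^\infty(M)$. Hence $W=\bE V$, where $V$ differs from $V_1\widetilde\Pi$ by a smoothing operator and is therefore admissible. We have $W\widetilde\cO^\infty\subset\cZ$. Equality holds, because $W^{-1}=V^*$ on $\cH$ and $V^*\cZ\subset\widetilde\cO^\infty$.

Now $J^\pm=W$ satisfies Definition~\ref{d:ref}. Condition (1) holds because $PW=0$. Condition (2) is Lemma~\ref{l:comp}, and condition (3) follows from Theorem~\ref{t1}(1),(2).

Finally let $n=2$. Then $\Pi$ is a pseudodifferential operator on a union of circles, microlocally equal to $I$ on $\cB$ and to $0$ on $-\cB$. Let $e_j$ equal $e^{ijy}$ on one circle and $1$ on the others. Replacing $\Theta$ by $\Theta\Pi e_j\Pi$ preserves Step 1 and changes the index of $W_1$ by any prescribed integer. So we can arrange that $\dim N=\dim N'$ and take $N''=N$, which gives $\widetilde\Pi=\Pi$.
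\end{proof}

\section{Microlocal structure of the scattering matrix}\label{s:ms}

Now let $J^\pm$ be arbitrary reference operators. Choose $X^\pm$ as in \S\ref{s:sm} with $\WF'(X^\pm)\subset U^\pm$, and put
\[
V^\pm=\pm iPX^\pm J^\pm,\qquad W^\pm=\bE V^\pm .
\]
By \eqref{extend}, $W^\pm f$ is the unique element of $\cN$ with germ $[J^\pm f]_\pm$. Thus $W^\pm$ are the Poisson operators.

\begin{lemm}
The operators $V^\pm$ are admissible.
\end{lemm}

\begin{proof}
By Definition~\ref{d:ref}(1), $X^\pm PJ^\pm$ is smoothing, so $V^\pm\equiv\pm i[P,X^\pm]J^\pm$. The commutator has order $-1$, and its wavefront set is a closed cone in $U^\pm\setminus\Gamma^\pm$. Definition~\ref{d:ref}(2) now gives Definition~\ref{d:adm}(1), and shows that $V^\pm H$ is an ordinary operator of order $-3/4$. Its composition with $L^*$ is clean with excess one: the fibers are the bicharacteristic segments in $\cV$, and in the normal form the composition is integration in $x_1$. By \cite[Theorem 25.2.3]{Ho}, the result is associated with $\pi\circ\chi_H$ and has order $\frac14-\frac34+\frac12=0$.
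\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}(4)]
We drop the signs. By Definition~\ref{d:ref}(3) and Theorem~\ref{t1}(1),(2), $W$ is an isometry of $\cO^\infty$ onto $\cZ$. For $f,g\in\cO^\infty$, \eqref{pair} gives
\[
\langle V^*Wf,g\rangle=\langle Wf,Vg\rangle=(Wf,Wg)=\langle f,g\rangle .
\]
So $V^*W=I$ on $\cO^\infty$, and consequently $WV^*=I$ on $\cZ$. Both $W$ and $V^*$ are continuous on distributions, $\cO^\infty$ is dense in $\cO^{-\infty}$, and $\cZ$ is dense in $\cN$. Hence $W:\cO^{-\infty}\to\cN$ is a bijection with inverse $V^*$. By part (1), $f\mapsto[Jf]$ is a bijection onto $\cG$.

The data of $u\in\cN$ are $f=V^*u$. Since $\WF(u)\cap\Omega$ is invariant under the flow, \eqref{wfV} gives $\WF(f)\subset\WF(u)\cap\cB$. The opposite inclusion follows from $u=\bE Vf$ and \eqref{wfE}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
We have just shown that
\begin{equation}\label{formula}
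\Srel=(W^+)^{-1}W^-=(V^+)^*\bE V^- .
\end{equation}
This operator is unitary because $W^\pm:\cO^0(Y^\pm)\to\cH$ are. By Lemma~\ref{l:comp} it is a Fourier integral operator of order $0$ associated with $\bs$. This proves (1). The same argument, applied to two reference operators at the same end, proves (2).

For (3), note that $P+Q$ has the same principal symbol as $P$ and agrees with it microlocally near $\Gamma$. So $J^\pm$ are reference operators for $P+Q$. Let $W_Q^\pm$ be the corresponding Poisson operators. By (1), $\Theta=\Srel(P)^{-1}\Srel(P+Q)$ is a Toeplitz operator. By \eqref{extend}, both $W^\pm$ and $W^\pm_Q$ agree with $J^\pm$ microlocally on a fixed neighborhood of $\Gamma^\pm$. Hence $W_Q^-\equiv W^-$ near $\Gamma^-$, while near $\Gamma^+$
\[
W_Q^-=W_Q^+\Srel(P+Q)\equiv W^+\Srel(P+Q)=W^-\Theta .
\]
Over $\Omega$, the operators $W^-H$ and $W^-_QH$ are ordinary, by Lemma~\ref{l:comp}. The first is elliptic wherever $H$ is, by \eqref{factor} and $(V^-)^*\bE V^-=I$. Their principal symbols satisfy the transport equations \cite[Theorem 25.2.4]{Ho} for $P$ and for $P+Q$. The ratio $r=\sigma(W^-_QH)/\sigma(W^-H)$ therefore solves $\frac1iH_pr+qr=0$. It equals $1$ near $\Gamma^-$ and $\sigma(\Theta)$ near $\Gamma^+$. Integrating along a bicharacteristic gives (3).
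\end{proof}

\section{Normal forms at limit cycles}\label{s:cyc}

We now assume the hypotheses of Theorem~\ref{t3}. By \cite[\S6]{CdV}, \eqref{esc} holds, and the components of $\Gamma^\pm$ are the cones over the attracting and repelling cycles. The next lemma adapts the normal form of \cite{CSR,CdV} to a nonzero subprincipal symbol. We write $p_0=\xi_2-\lambda x_1\xi_1$.

\begin{lemm}\label{l:nf}
Let $\Lambda$ be a component of $\Gamma^\pm$. There are $\lambda,\beta\in\RR$ with $\pm\lambda>0$, and a homogeneous canonical transformation from a conic neighborhood of $\{p_0=0,\ |x_1|\le1,\ \xi_1>0\}$ onto a small neighborhood of $\Lambda$, which pulls $p$ back to a positive multiple of $p_0$. It has an elliptic quantization $\bU$ of order $1/2$ satisfying \eqref{nf}.
\end{lemm}

\begin{proof}
By Euler's identity, $\Lambda$ is Lagrangian. The Legendrian neighborhood theorem lets us assume that $\Lambda=\Lambda_0$. As $H_p$ is tangent to $\Lambda_0$ and not radial, $\partial_{\xi_2}p\ne0$ there, and after reversing $x_2$ if necessary it is positive. So $p$ is a positive multiple of $\xi_2-a(x)\xi_1$, with $a(0,x_2)=0$. The vector field $\partial_{x_2}-a\partial_{x_1}$ has $\{x_1=0\}$ as a hyperbolic closed orbit. Sternberg's linearization of its return map gives a diffeomorphism preserving $x_2$ after which $a=\lambda x_1$. Rescaling $x_1$ gives the stated domain.

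The Maslov bundle is trivial as a complex line bundle, so an elliptic quantization exists. Choosing the modulus of its symbol suitably, we get $\bU^*P\bU\equiv P_0+R$, with $\beta=0$ and $R$ self-adjoint of order $0$.

Suppose inductively that $R$ has order $-j$ and principal symbol $r$. Replace $\bU$ by $\bU e^{iZ}(I+Z_1)$, where $Z$ and $Z_1$ are self-adjoint of orders $-j$ and $-j-1$, with symbols $g$ and $g_1$. Then $r$ becomes $r+H_{p_0}g+2g_1p_0$, so it suffices to solve $H_{p_0}g=-r$ on $\{p_0=0\}$. Writing $r=\xi_1^{-j}r(x)$ and $g=\xi_1^{-j}g(x)$ there, the equation and its solution are
\[
(\partial_{x_2}-\lambda x_1\partial_{x_1}-j\lambda)g=-r,\qquad
g(x)=\int_0^{\pm\infty}e^{-j\lambda t}\,r(e^{-\lambda t}x_1,x_2+t)\,dt .
\]
The integral converges with all derivatives if $j\ge1$. It also does so for $j=0$ if $r$ vanishes on $\{x_1=0\}$. For $j=0$ the remaining term $r(0,x_2)$ is a constant, which we call $-\beta$, plus the derivative of a function of $x_2$, which can be removed. Asymptotic summation completes the proof.
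\end{proof}

Fix $\psi\in C^\infty(\RR;[0,1])$ with $\psi=0$ on $(-\infty,1]$ and $\psi=1$ on $[2,\infty)$. For $c=\sum_\ell c_\ell e^{i\ell z}\in\Dp(\Sone)$, put
\[
\bK c(x)=(2\pi|\lambda|)^{-\frac12}\sum_{\ell\in\mathbb Z}c_\ell\,e^{i\ell x_2}\int e^{ix_1\xi}\,\xi^{-\frac12-i\nu_\ell}\,\psi(\xi/\langle\ell\rangle)\,d\xi .
\]
For smooth $c$ this differs from \eqref{lag} by a smooth function. It then has wavefront set in $\Lambda_0$ and decays rapidly as $|x_1|\to\infty$.

By \eqref{j}, $Y^\pm$ consists of two circles for each cycle, one for each sign of $\zeta$. We project onto the modes $\ell\ge0$ on the first and $\ell<0$ on the second. Then $\cO^s(Y^\pm)=H^s(\Sone;\CC^d)$, and the Fourier integral operators of \S\ref{s:pre} are the ordinary ones.

\begin{proof}[Proof of Theorem \ref{t3}]
We show that the sum of $\bU\bK\bT^\pm$ over the components of $\Gamma^\pm$ is a reference operator. With this choice $\Srel=(\bT^+)^*\bS\bT^-$, so Theorem~\ref{t2} applies. The components have disjoint neighborhoods, and we may treat one at a time. On the Fourier transform side, for $\xi>0$,
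\begin{equation}\label{P0hat}
\widehat{(P_0u)}_\ell=-i\lambda\,\xi^{\frac12-i\nu_\ell}\,\partial_\xi\big(\xi^{\frac12+i\nu_\ell}\,\widehat u_\ell\big).
\end{equation}

\textbf{Condition (1).} By \eqref{P0hat}, the Fourier transform of $P_0\bK c$ is supported in $\xi\le2\langle\ell\rangle$. So $P_0\bK c$ is smooth on $\{|\xi_2|<\xi_1/2\}$ for every distribution $c$.

\textbf{Condition (3).} Since $\bT^\pm$ is unitary and a bijection of $C^\infty$, we may omit it. By \eqref{nf}, $\bU$ carries the flux of $P_0$ to that of $P$. For smooth $c$, Plancherel's formula and \eqref{P0hat} give
\[
\langle P_0\bK c,\bK c\rangle=-2\pi i\,\sgn\lambda\sum_\ell|c_\ell|^2\int\psi\psi'\,d\xi=-\tfrac i2\sgn\lambda\,\|c\|_{L^2}^2 .
\]
Hence the flux \eqref{flux} of $\bK c$ is $\|c\|_{L^2}^2$.

For surjectivity, let $u$ be compactly supported, with $\WF(u)\subset\Lambda_0$ and $P_0u$ smooth. Put $w_\ell=\xi^{\frac12+i\nu_\ell}\widehat u_\ell$. By \eqref{P0hat}, $w_\ell'(\xi)=O((\xi+|\ell|)^{-\infty})$ for $\xi\ge1$. By the wavefront condition, $\widehat u_\ell(\xi)$ decreases rapidly in the region $\xi\le2\langle\ell\rangle$. So the limits $w_\ell(+\infty)$ exist and decrease rapidly in $\ell$. With $c_\ell=|\lambda|^{1/2}w_\ell(+\infty)$ and the unitary Fourier transform in $x_1$, the transform of $u-\bK c$ decreases rapidly in $(\xi,\ell)$. Thus $u-\bK c$ is smooth.

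\textbf{Condition (2).} Away from $\{p_0=0\}$, condition (1) and ellipticity show that $\bK\bT^\pm$ is microlocally smoothing. On $\{p_0=0\}\setminus\Lambda_0$ we have $\xi_2\ne0$. We may therefore localize by a Fourier multiplier to a closed cone in $\{0<|\ell|<\xi/2\}$, where $\psi=1$ at large frequencies. By Stirling's formula, $e^{i\arg\Gamma(1+i\nu)}$ is $e^{i(\nu\log|\nu|-\nu)}$ times a classical symbol of order $0$. Expanding at $\nu=\ell/\lambda$, we find that the localized kernel of $\bK\bT^\pm$ is
\[
\sum_\ell\int e^{i\Phi}\,b(\xi,\ell)\,d\xi,\qquad
\Phi=\ell(x_2-z)+x_1\xi+\frac\ell\lambda\Big(\log\frac{|\ell|}{|\lambda|\xi}-1\Big).
\]
The amplitude $b$ is classical of order $-1/2$. The constant $\beta$ enters it only through the factor $(|\lambda|\xi/|\ell|)^{i\beta/\lambda}$, which is homogeneous of degree $0$, and through lower order terms.

Poisson summation replaces the sum over $\ell$ by an integral, summed over the translates $z+2\pi j$. For $x$ in a compact set, the terms with large $|j|$ add up to a smooth function, by integration by parts in $\ell$. The phase $\Phi$ is nondegenerate and homogeneous of degree $1$ in $(\xi,\ell)$. It parametrizes the relation
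\[
\xi_2=\lambda x_1\xi_1,\qquad\zeta=\xi_2,\qquad z=x_2+\lambda^{-1}\log|x_1|\pmod{2\pi}.
\]
Both $\xi_2$ and $x_2+\lambda^{-1}\log|x_1|$ are constant along $H_{p_0}$. So this relation says that $(x,\xi)$ lies on the bicharacteristic through the point \eqref{j}. The order of the localized operator is $-\frac12+1-\frac34=-\frac14$, and composing with $\bU$ gives order $\frac14$, as required.
\end{proof}

\end{document}
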